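\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, paralist}
\usepackage[T1]{fontenc}
\usepackage{mathptmx, microtype}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Even Maps and Complementary Graphs]{Even Maps and the Topological Form\\
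  of the Graph Complement Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The van der Holst--Pendavingh invariant $\sigma$ extends the hierarchy of
  outerplanar, planar, and linklessly embeddable graphs to all dimensions.  We
  prove that $\sigma(G) + \sigma(\co{G}) \geqslant n-2$ for every graph $G$ on
  $n$ vertices, and that equality occurs for every pair of positive values.
  This is the inequality that Kotlov, Lov\'asz, and Vempala conjectured for the
  Colin de Verdi\`ere number, which is a lower bound for $\sigma$.  It solves
  the complement problem at every level of the hierarchy.  In particular, it
  shows without a computer that a graph on eleven vertices or its complement
  is intrinsically linked.  We also prove that the largest value of the sum is
  $2n - \Theta(\log n)$.
\end{abstract}

\maketitle

\addtocounter{section}{1}

\noindent
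A large graph and its complement cannot both be topologically simple.  The
prototype is the theorem of Battle--Harary--Kodama \cite{BHK} and Tutte
\cite{Tut} that a planar graph on nine vertices has a nonplanar complement.  In
the same way, a graph and its complement cannot both be unions of disjoint
paths on five vertices, outerplanar on seven, or linklessly embeddable on
eleven.  The last statement took sixty years longer than the planar one: after
\cite{PP} treated thirteen vertices, \cite{ONPP} reached eleven by a computer
enumeration of the maximal linklessly embeddable graphs.  Our goal is to
explain the sequence $5, 7, 9, 11$ by a single argument and to prove that it
continues.

Two minor-monotone invariants place these four classes in an infinite
hierarchy.  The Colin de Verdi\`ere number $\mu(G)$ is spectral \cite{CdV}.
The invariant $\sigma(G)$ of van der Holst and Pendavingh \cite{HP} is
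topological.  To define it, one attaches cells to $G$ until every connected set
of vertices spans a contractible complex; then $\sigma(G)$ is the least $d$
such that this complex maps to $\RR^d$ with all pairs of vertex-disjoint cells
having even intersection number; see Definition~\ref{d:sigma}.  Each invariant
is at most $1$, $2$, $3$, or $4$ exactly when the graph is a union of disjoint
paths, outerplanar, planar, or linklessly embeddable, respectively.  Kotlov,
Lov\'asz, and Vempala \cite{KLV} conjectured that
$\mu(G) + \mu(\co{G}) \geqslant n-2$ for every graph $G$ on $n$ vertices and
verified this for planar $G$.  Since Kalu\v{z}a and Tancer \cite{KT} proved
that $\mu(G) \leqslant \sigma(G)$, the conjecture predicts the same inequality
for $\sigma$.  To our knowledge, this topological form has remained open, even
when $G$ is linklessly embeddable.  Our main theorem establishes it for all
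graphs.

\begin{theorem}
  \label{t:1}
  For any graph $G$ on $n$ vertices, we have
  $\sigma(G) + \sigma(\co{G}) \geqslant n-2$.
\end{theorem}

\noindent
We do not settle the conjecture for $\mu$ itself, and Example~\ref{e:gap} shows
that the two invariants can be far apart.  For $\sigma$, the bound is optimal
however the sum is divided between the two graphs.

\begin{theorem}
  \label{t:2}
  For any positive integers $a$, $b$, and $n$, the following conditions are
  equivalent:
  \begin{compactenum}[\upshape a.]
  \item every graph $G$ on $n$ vertices satisfies $\sigma(G) > a$ or
    $\sigma(\co{G}) > b$;
  \item $n \geqslant a+b+3$.
  \end{compactenum}
\end{theorem}

\noindent
The proof of Theorem~\ref{t:1} uses just one property of complementation: each
nonempty set of vertices is connected in $G$ or in $\co{G}$.  It therefore
extends to the colourings of a complete graph that have no rainbow triangle.

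\begin{theorem}
  \label{t:3}
  Let $G_1, G_2, \dotsc, G_k$ be spanning subgraphs that partition the edges of
  the complete graph on $n$ vertices.  If no triangle has its edges in three
  different subgraphs, then we have
  \[
    \sigma(G_1) + \sigma(G_2) + \dotsb + \sigma(G_k) \geqslant n-k \, .
  \]
\end{theorem}

\noindent
The same method also locates the opposite extreme of the sum.

\begin{theorem}
  \label{t:4}
  For any $n \geqslant 2$, the maximum over all graphs $G$ on $n$ vertices
  satisfies
  \[
    2n - 24 \log_2 n - 2 \leqslant
    \max_G \bigl( \sigma(G) + \sigma(\co{G}) \bigr) < 2n - \log_2 n + 1 \, .
  \]
\end{theorem}

\subsection*{Explicit Thresholds in Low Dimensions}

Corollary~\ref{c:low} translates the first few cases of Theorem~\ref{t:1} into
statements about embeddings.  It recovers the nine-vertex and eleven-vertex
theorems with no case analysis and no appeal to forbidden minors.  It also
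supplies the next case, which concerns the four-dimensional analogue of
planarity studied in \cite{Hol}.  For any graph on thirteen vertices, attaching
a disc along every cycle turns either the graph or its complement into a
complex that does not embed in $\RR^4$.

\subsection*{Related Inequalities and Methods}

The lower bound $n-2$ recurs among the inequalities relating a graph to its
complement.  Joret and Wood \cite{JW} prove it for treewidth.  Their result
does not imply Theorem~\ref{t:1}, because planar graphs have unbounded
treewidth.  For maximum nullity and its semidefinite variants, the analogous
statement is also called the graph complement conjecture; see \cite{BFGL} for
its history and for weaker linear bounds.

Our tools are classical.  The cohomological obstruction to an even map goes
back to van Kampen, Shapiro, and Wu \cite{Wu}, and it underlies the lower
bounds on $\sigma$ in \cite{HP} and \cite{KT}.  The sphere in
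Proposition~\ref{p:cover} is the one behind the topological Radon theorem
\cite{BB}.  Forcing two points to give equal weight to each colour is borrowed
from the constraint method for Tverberg-type theorems \cite{BFZ}; see also
\cite{Sob}.  We apply this device to the barycentric subdivision of a simplex,
where each set of vertices is coloured by a graph in which it is connected.

\subsection*{Organization}

Section~\ref{s:upper} recalls the definition of $\sigma$ and constructs the
even maps that we need.  Section~\ref{s:index} attaches an index to any family
of sets, proves a covering inequality for this index, and compares it with
$\sigma$.  All four theorems are proved in Section~\ref{s:comp}.

\subsection*{Conventions}

Graphs are simple and have a nonempty finite vertex set $V$ with $n$ elements.
A subset $U \subseteq V$ is \define{connected} in $G$ if it is nonempty and
induces a connected subgraph.  We write $\Conn(G)$ for the family of connected
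subsets.  Maps are continuous, and cohomology is singular cohomology with
coefficients in $\mathbb{F}_2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds on the van der Holst--Pendavingh invariant}
\label{s:upper}

\noindent
This section fixes the definitions and gives two sources of even maps.  The
first will show that our inequalities are sharp, and the second will convert
them into statements about embeddings.

\subsection*{Closures and even maps}

Consider a CW complex $\cC$ whose $1$-skeleton is the graph $G$.  The vertex
set $V(c)$ of a cell $c$ consists of the vertices in the smallest subcomplex
containing $c$.  This subcomplex is connected, so $V(c)$ is connected in $G$.
For any $U \subseteq V$, the cells satisfying $V(c) \subseteq U$ form the
induced subcomplex $\cC[U]$.  Two cells are \define{nonadjacent} if their
vertex sets are disjoint, in which case the closed cells are also disjoint.

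The complex $\cC$ is a \define{closure} of $G$ if it has finitely many cells in
each dimension and, for each $U \in \Conn(G)$, all homotopy groups of $\cC[U]$
vanish.  Let $G^{(2)}$ be the complex obtained by attaching one disc along each
cycle of $G$.  There is always a closure whose $2$-skeleton is $G^{(2)}$.
Indeed, each connected set induces a simply connected subcomplex of $G^{(2)}$.
If the $j$-skeleton has been built for some $j \geqslant 2$ and each connected
set induces a $(j-1)$-connected subcomplex, then the Hurewicz Theorem shows
that the $j$-th homotopy groups of these subcomplexes are finitely generated.
We attach $(j+1)$-cells along generators and continue.

\begin{definition}
  \label{d:sigma}
  Let $\cC$ be a closure of $G$.  A map $f \colon \cC \to \RR^d$ is
  \define{even} if any two nonadjacent cells $c$ and $c'$ satisfy the following
  conditions:
  \begin{compactenum}[\upshape i.]
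  \item when $\dim c + \dim c' < d$, the closed cells have disjoint images;
  \item when $\dim c + \dim c' = d$, their images have even intersection
    number.
  \end{compactenum}
  The invariant $\sigma(G)$ is the least integer $d \geqslant 0$ for which
  there exists an even map $\cC \to \RR^d$.
\end{definition}

The intersection number in the second condition is the degree of
$(x,y) \mapsto f(x) - f(y)$, regarded as a map from the boundary of the product
of the two characteristic discs to $\RR^d \setminus \{0\}$.  The first
condition ensures that this map does avoid the origin.  When $d = 0$, any two
vertices have intersection number one.  Both conditions survive small
perturbations, so requiring general position, as in \cite{HP}, gives the same
invariant.  By \cite{HP}, the value of $\sigma(G)$ does not depend on the
closure.

\subsection*{An upper bound from simplicial models}

A map under which nonadjacent cells have disjoint images is certainly even.
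Such maps can be built one cell at a time.

\begin{lemma}
  \label{l:model}
  Let $T \subseteq V$ be nonempty and let $K$ be a simplicial complex on $T$
  that embeds in $\RR^d$.  If the induced subcomplex $K[U]$ is contractible for
  every $U \in \Conn(G)$ contained in $T$, then we have
  $\sigma(G) \leqslant d + n - |T|$.
\end{lemma}

\begin{proof}
  Let $K'$ be the join of $K$ with the simplex on $V \setminus T$.  As an
  iterated cone over $K$, it embeds in $\RR^{d+n-|T|}$.  For every
  $U \in \Conn(G)$, the complex $K'[U]$ is contractible, because it either
  equals $K[U]$ or is a cone.

  Fix a closure $\cC$ of $G$.  By induction on dimension, we construct a map
  $\cC \to K'$ that sends each cell $c$ into $K'[V(c)]$.  Vertices go to
  themselves.  The boundary of a cell $c$ of positive dimension lies in
  lower-dimensional cells whose vertex sets are contained in $V(c)$, so it has
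  already been mapped into the contractible complex $K'[V(c)]$.  Hence, the map
  extends over $c$.  Nonadjacent cells land in disjoint subcomplexes of $K'$,
  so composing with the embedding gives an even map.
\end{proof}

The next family will realize every case of equality.

\begin{example}[Extremal graphs]
  \label{e:extremal}
  Fix positive integers $a$ and $b$.  Partition a set of $a+b+2$ vertices into
  sets $P$, $A$, and $B$ having $4$, $a-1$, and $b-1$ elements.  The edges of
  the graph $G_{a,b}$ are those of a path through $P$, together with all pairs
  that meet $A$.  Deleting $A$ from $G_{a,b}$ leaves a path and some isolated
  vertices.  Regarded as a simplicial complex, this graph embeds in $\RR$ and
  its connected induced subgraphs are contractible.  Thus, Lemma~\ref{l:model}
  gives $\sigma(G_{a,b}) \leqslant a$.  The path on four vertices is
  self-complementary, so deleting $B$ from the complement also leaves a path
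  and some isolated vertices.  Hence, we have
  $\sigma(\co{G_{a,b}}) \leqslant b$.  The same two bounds hold for every
  induced subgraph of $G_{a,b}$, because closures and even maps restrict to
  induced subcomplexes.
\end{example}

Two simple graph invariants also give upper bounds.  Let $\alpha(G)$ be the
independence number, and let $\beta(G)$ be the largest integer $t \geqslant 0$
for which there are two disjoint sets of $t$ vertices with no edge between
them.

\begin{corollary}
  \label{c:upper}
  For any graph $G$, we have $\sigma(G) \leqslant n + 1 - \alpha(G)$ and
  $\sigma(G) \leqslant n - \beta(G)$.
\end{corollary}

\begin{proof}
  For the first bound, apply Lemma~\ref{l:model} to a largest independent set,
  regarded as a discrete subset of $\RR$.  This also proves the second bound
  when $\beta(G) = 0$.  When $t \coloneqq \beta(G)$ is positive, choose two
  disjoint $t$-sets with no edge between them, and let $K$ be the disjoint
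  union of the simplices on these sets.  The complex $K$ embeds in $\RR^t$ and
  each connected subset of its $2t$ vertices lies in one of the two simplices.
  Thus, Lemma~\ref{l:model} gives $\sigma(G) \leqslant t + n - 2t$.
\end{proof}

\subsection*{Upper bounds via embeddings}

The first two parts of the next proposition belong to the characterizations in
\cite{HP}.  We include the short argument, so that our low-dimensional
consequences are self-contained.

\begin{proposition}
  \label{p:embed}
  Let $G$ be a graph.
  \begin{compactenum}[\upshape i.]
  \item If $G$ is planar, then we have $\sigma(G) \leqslant 3$.
  \item If $G$ has a piecewise-linear embedding in $\RR^3$ in which any two
    disjoint cycles have even linking number, then we have
    $\sigma(G) \leqslant 4$.
  \item If $G^{(2)}$ embeds in $\RR^4$, then we have $\sigma(G) \leqslant 5$.
  \end{compactenum}
\end{proposition}

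\begin{proof}
  Choose a closure $\cC$ with $2$-skeleton $G^{(2)}$.  In each case, we are
  given an embedding of the $j$-skeleton into $\RR^m$, where $(j,m)$ equals
  $(1,2)$, $(1,3)$, or $(2,4)$ respectively.  Extend it to a map
  $e \colon \cC \to \RR^m$.  Choose a map $h \colon \cC \to [0,\infty)$ that
  vanishes exactly on the $j$-skeleton.  Such a map is obtained by extending
  linearly along the radii of each higher-dimensional cell, with the value $1$
  at its centre.  Set $f \coloneqq (e,h) \colon \cC \to \RR^{m+1}$.

  Consider two nonadjacent cells whose dimensions sum to at most $m+1$.
  Suppose that one of them has dimension at most $j$.  If points $x$ and $y$ in
  the two closed cells satisfied $f(x) = f(y)$, then we would have
  $h(x) = h(y) = 0$.  Both points would lie in the $j$-skeleton, where $e$ is
  injective.  As the closed cells are disjoint, we see that their images are
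  disjoint.

  The only remaining possibility is a pair of $2$-cells in part~\emph{ii}.
  They map to discs in the half-space $\RR^3 \times [0,\infty)$ that meet
  $\RR^3 \times \{0\}$ precisely in two disjoint cycles of $G$.  Up to sign,
  the intersection number of such discs is the linking number of their
  boundaries; see Section~5D in \cite{Rol}.  This number is even by hypothesis,
  so $f$ is an even map in all three cases.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The index of a family of sets}
\label{s:index}

\noindent
The closures of two different graphs have no cells in common, apart from their
vertices and shared edges.  To compare them, we work with subcomplexes in the
barycentric subdivision of one fixed simplex.  This construction makes sense
for any family of subsets, and the extra generality is needed for
Theorem~\ref{t:4}.

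\subsection*{Properties of the index}

Let $X$ be a metrizable space with a free involution, let $X'$ be its orbit
space, and let $w \in H^1(X')$ be the Stiefel--Whitney class of the double
cover $X \to X'$.  We write $\ind(X)$ for the least integer $d \geqslant 0$
such that $w^d = 0$.  In particular, the empty space has index zero.  We need
four standard facts.

\begin{lemma}
  \label{l:basic}
  The index has the following properties.
  \begin{compactenum}[\upshape i.]
  \item An equivariant map $X \to Y$ yields $\ind(X) \leqslant \ind(Y)$.
  \item For the antipodal involution, we have
    $\ind(S^{d-1}) = \ind(\RR^d \setminus \{0\}) = d$.
  \item If the orbit space of $X$ is a CW complex of dimension at most $m$,
    then $\ind(X) \leqslant m+1$.
  \item A cover of $X$ by invariant open sets $O_0, O_1, \dotsc, O_k$ yields
    $\ind(X) \leqslant \sum_{i=0}^k \ind(O_i)$.
  \end{compactenum}
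\end{lemma}

\begin{proof}
  Part~\emph{i} is the naturality of $w$, part~\emph{ii} follows from the
  cohomology ring of real projective space, and part~\emph{iii} is the
  vanishing of cohomology above the dimension.  For part~\emph{iv}, set
  $d_i \coloneqq \ind(O_i)$.  The class $w^{d_i}$ vanishes on the orbit space
  $O_i'$, so it lifts to $H^{d_i}(X', O_i')$.  The cup product of these lifts
  lies in the cohomology of the pair $(X',X')$, which is zero.  Hence, we have
  $w^{d_0 + d_1 + \dotsb + d_k} = 0$.
\end{proof}

Let $\Delta \subset \RR^V$ be the simplex of nonnegative vectors whose
coordinates sum to one.  For a nonempty set $U \subseteq V$, let $b_U$ be the
barycentre of the face spanned by $U$.  Barycentric subdivision expresses each
point $x \in \Delta$ uniquely as a convex combination
\[
  x = \sum_{U} \lambda_U(x) \, b_U
\]
in which the sets $U$ with $\lambda_U(x) > 0$ form a chain.  The functions
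$\lambda_U$ are continuous, and the largest set in the chain is the support
$\supp(x)$.

\begin{definition}
  \label{d:index}
  For a family $\cA$ of nonempty subsets of $V$, set
  \begin{align*}
    \Delta(\cA) &\coloneqq \{ x \in \Delta \mid
      \text{$\lambda_U(x) = 0$ for all $U \notin \cA$} \} \, , \\
    D(\cA) &\coloneqq \{ (x,y) \in \Delta(\cA) \times \Delta(\cA) \mid
      \supp(x) \cap \supp(y) = \varnothing \} \, .
  \end{align*}
  Exchanging the two factors is a free involution on $D(\cA)$.  The
  \define{index} of the family is
  $\ind(\cA) \coloneqq \ind\bigl(D(\cA)\bigr)$.
\end{definition}

Thus, $\Delta(\cA)$ is the simplicial complex of chains in $\cA$, and $D(\cA)$
is a finite union of products of simplices that are permuted by the involution.

\begin{lemma}
  \label{l:shrink}
  If there is an inclusion-preserving function $\rho \colon \cA \to \cB$ such
  that $\rho(U) \subseteq U$ for all $U \in \cA$, then we have
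  $\ind(\cA) \leqslant \ind(\cB)$.  In particular, this inequality holds when
  $\cA \subseteq \cB$.
\end{lemma}

\begin{proof}
  Since $\rho$ sends chains to chains, the assignment
  $b_U \mapsto b_{\rho(U)}$ extends to a simplicial map
  $\Delta(\cA) \to \Delta(\cB)$.  This map does not enlarge the support of any
  point.  Applying it to both factors gives an equivariant map
  $D(\cA) \to D(\cB)$.
\end{proof}

\subsection*{A covering inequality}

The following proposition is the source of all our lower bounds.

\begin{proposition}
  \label{p:cover}
  If every nonempty subset of $V$ belongs to at least one of the families
  $\cA_1, \cA_2, \dotsc, \cA_k$, then we have
  $\ind(\cA_1) + \ind(\cA_2) + \dotsb + \ind(\cA_k) \geqslant n-k$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:shrink}, we may pass to subfamilies and assume that each
  nonempty subset belongs to exactly one family.  Let $D$ be the space of all
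  pairs of points in $\Delta$ with disjoint supports.  The map
  $(x,y) \mapsto x-y$ is a homeomorphism from $D$ onto
  \[
    \Bigl\{ z \in \RR^V \Bigm| \text{$\textstyle\sum_v z_v = 0$ and
      $\textstyle\sum_v |z_v| = 2$} \Bigr\} \cong S^{n-2} \, ;
  \]
  its inverse takes the positive and negative parts of a vector.  Exchanging
  the factors becomes the antipodal map, so we have $\ind(D) = n-1$.

  For each $1 \leqslant i \leqslant k$, define the weight
  $t_i(x) \coloneqq \sum_{U \in \cA_i} \lambda_U(x)$.  These weights are
  continuous, nonnegative, and sum to one.  On the open set where $t_i$ is
  positive, consider the continuous projection
  \[
    \pi_i(x) \coloneqq \frac{1}{t_i(x)} \sum_{U \in \cA_i}
    \lambda_U(x) \, b_U \, .
  \]
  A subset of a chain is a chain, so we have $\pi_i(x) \in \Delta(\cA_i)$ and
  $\supp\bigl(\pi_i(x)\bigr) \subseteq \supp(x)$.

  Write $t \coloneqq (t_1, t_2, \dotsc, t_k)$ and define invariant open subsets
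  of $D$ by
  \begin{align*}
    O_0 &\coloneqq \{ (x,y) \in D \mid t(x) \neq t(y) \} \, , \\
    O_i &\coloneqq \{ (x,y) \in D \mid
          \text{$t_i(x) > 0$ and $t_i(y) > 0$} \}
          \qquad \text{for $1 \leqslant i \leqslant k$.}
  \end{align*}
  They cover $D$: when $t(x) = t(y)$, some coordinate of this common vector is
  positive.  On $O_0$, the map $(x,y) \mapsto t(x) - t(y)$ is equivariant and
  takes nonzero values in the $(k-1)$-dimensional space of vectors whose
  coordinates sum to zero.  Hence, we have $\ind(O_0) \leqslant k-1$.  For
  $i \geqslant 1$, the map $(x,y) \mapsto \bigl(\pi_i(x), \pi_i(y)\bigr)$ is an
  equivariant map from $O_i$ to $D(\cA_i)$, so we have
  $\ind(O_i) \leqslant \ind(\cA_i)$.  Part~\emph{iv} of Lemma~\ref{l:basic} now
  gives
  \[
    n-1 = \ind(D) \leqslant (k-1) + \sum_{i=1}^k \ind(\cA_i) \, . \qedhere
  \]
\end{proof}

\subsection*{Lower bounds on the invariant}

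It remains to relate the family of connected sets to even maps.

\begin{proposition}
  \label{p:compare}
  For any graph $G$, we have $\ind\bigl(\Conn(G)\bigr) \leqslant \sigma(G)$.
\end{proposition}

\begin{proof}
  Set $\cA \coloneqq \Conn(G)$.  Let $\cC$ be any closure of $G$ and let
  $f \colon \cC \to \RR^d$ be an even map.  We show that
  $\ind(\cA) \leqslant d$.  If $d = 0$, then $G$ has a single vertex and
  $D(\cA)$ is empty, so we may assume that $d \geqslant 1$.

  We first construct a map $g \colon \Delta(\cA) \to \cC$ satisfying
  $g(x) \in \cC[\supp(x)]$ for all $x$.  Send each vertex $b_U$ to an element
  of $U$.  Consider the simplex given by a chain
  $U_0 \subset U_1 \subset \dotsb \subset U_j$ in $\cA$ with $j \geqslant 1$,
  and suppose that $g$ has been defined on all simplices of lower dimension.
  Its boundary is then mapped into $\cC[U_j]$.  As $U_j$ is connected, all
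  homotopy groups of $\cC[U_j]$ vanish, so $g$ extends over the simplex with
  values in this subcomplex.  Every interior point of the simplex has support
  $U_j$, which completes the induction.

  By compactness, the image of $g$ lies in a finite subcomplex $\cC'$ of $\cC$.
  Let $P$ be the subcomplex of $\cC' \times \cC'$ formed by the products of
  nonadjacent cells.  Exchanging the factors acts freely on $P$ and on its set
  of cells.  The map $g \times g$ sends $D(\cA)$ equivariantly into $P$, so it
  suffices to prove that $\ind(P) \leqslant d$.

  Let $L$ be the real line bundle on the orbit space $P'$ associated to the
  double cover, so that $w_1(L) = w$.  The equivariant map
  $(x,y) \mapsto f(x) - f(y)$ defines a section of $L^{\oplus d}$.  The first
  condition in Definition~\ref{d:sigma} says that this section has no zero on
  the $(d-1)$-skeleton of $P'$.  The cochain that assigns to each $d$-cell the
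  degree modulo two of the section on its boundary therefore represents the top
  Stiefel--Whitney class $w_d(L^{\oplus d}) = w^d$; see Section~12 in
  \cite{MS}.  The second condition in Definition~\ref{d:sigma} says that this
  cochain is zero.  We conclude that $w^d = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complementary graphs}
\label{s:comp}

\noindent
We apply Proposition~\ref{p:cover} to two different covers.  Sorting the
subsets by the graph in which they are connected determines the minimum of
$\sigma(G) + \sigma(\co{G})$.  Sorting them by size controls the maximum.

\subsection*{The smallest sum}

The combinatorial input is a well-known property of colourings without rainbow
triangles; see \cite{GS}.

\begin{lemma}
  \label{l:gallai}
  Under the hypotheses of Theorem~\ref{t:3}, each nonempty subset
  $U \subseteq V$ is connected in at least one of the graphs
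  $G_1, G_2, \dotsc, G_k$.
\end{lemma}

\begin{proof}
  Choose a largest subset $C \subseteq U$ that is connected in one of the
  graphs, say $G_i$, and suppose that there is a vertex $v \in U \setminus C$.
  By maximality, no edge from $v$ to $C$ belongs to $G_i$.  For each edge $xy$
  of $G_i$ inside $C$, the hypothesis on triangles forces $vx$ and $vy$ to lie
  in the same graph.  Since $C$ is connected in $G_i$, all of the edges from
  $v$ to $C$ lie in a single graph $G_j$.  Hence, the set $C \cup \{v\}$ is
  connected in $G_j$, contradicting the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
  Lemma~\ref{l:gallai} shows that the families $\Conn(G_i)$ cover the nonempty
  subsets of $V$.  Combining Proposition~\ref{p:compare} and
  Proposition~\ref{p:cover} gives
  \[
    \sum_{i=1}^k \sigma(G_i) \geqslant
    \sum_{i=1}^k \ind\bigl(\Conn(G_i)\bigr) \geqslant n-k \, . \qedhere
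  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
  Apply Theorem~\ref{t:3} to the two graphs $G$ and $\co{G}$, for which the
  hypothesis on triangles holds automatically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
  If $n \geqslant a+b+3$, then Theorem~\ref{t:1} gives
  $\sigma(G) + \sigma(\co{G}) > a+b$ for every graph $G$ on $n$ vertices.  If
  $n \leqslant a+b+2$, then Example~\ref{e:extremal} shows that any induced
  subgraph $G$ of $G_{a,b}$ on $n$ vertices satisfies $\sigma(G) \leqslant a$
  and $\sigma(\co{G}) \leqslant b$.
\end{proof}

Theorem~\ref{t:1} also forces both bounds in Example~\ref{e:extremal} to be
equalities: we have $\sigma(G_{a,b}) = a$ and $\sigma(\co{G_{a,b}}) = b$ for
all positive integers $a$ and $b$.

\begin{remark}
  The hypothesis on triangles cannot be dropped from Theorem~\ref{t:3}.  The
  edges of the complete graph on $14$ vertices can be partitioned into three
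  planar graphs \cite{BH}, and Proposition~\ref{p:embed} shows that their
  invariants sum to at most $9 < 14 - 3$.
\end{remark}

In low dimensions, the inequality has a direct geometric meaning.

\begin{corollary}
  \label{c:low}
  Let $G$ be a graph on $n$ vertices.
  \begin{compactenum}[\upshape i.]
  \item If $n \geqslant 9$, then at least one of $G$ and $\co{G}$ is nonplanar.
  \item If $n \geqslant 11$, then at least one of $G$ and $\co{G}$ has two
    disjoint cycles with odd linking number in each of its piecewise-linear
    embeddings in $\RR^3$.
  \item If $n \geqslant 12$ and $G$ is linklessly embeddable, then the complex
    $\smash{\co{G}}^{(2)}$ does not embed in $\RR^4$.
  \item If $n \geqslant 13$, then at least one of the complexes $G^{(2)}$ and
    $\smash{\co{G}}^{(2)}$ does not embed in $\RR^4$.
  \end{compactenum}
\end{corollary}

\begin{proof}
  Were the conclusion false, Proposition~\ref{p:embed} would bound
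  $\sigma(G) + \sigma(\co{G})$ by $6$, $8$, $9$, or $10$ respectively.  In each
  case, this number is less than $n-2$, which contradicts Theorem~\ref{t:1}.
\end{proof}

\subsection*{The largest sum}

Our second cover shows that the invariant $\beta(G)$ determines the difference
$n - \sigma(G)$ up to a constant factor and an additive constant.

\begin{proposition}
  \label{p:hole}
  For any graph $G$, we have
  $n - 6\,\beta(G) - 1 \leqslant \sigma(G) \leqslant n - \beta(G)$.
\end{proposition}

\begin{proof}
  Corollary~\ref{c:upper} gives the upper bound.  Set $t \coloneqq \beta(G)$.
  If $t = 0$, then every nonempty set is connected, and
  Propositions~\ref{p:cover} and~\ref{p:compare} give
  $\sigma(G) \geqslant n-1$.  Assume that $t \geqslant 1$.  Let $\cA$ consist
  of the nonempty sets with at most $3t$ elements, and let $\cB$ consist of all
  larger sets.  The complex $\Delta(\cA)$ has dimension at most $3t-1$, so
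  $D(\cA)$ has dimension at most $6t-2$ and $\ind(\cA) \leqslant 6t-1$.

  We claim that the subgraph induced by any $U \in \cB$ has exactly one
  component with more than $t$ vertices.  Two such components would contradict
  the definition of $\beta(G)$.  If there were none, then collecting components
  until their total size first exceeds $t$ would produce a set having between
  $t+1$ and $2t$ vertices.  At least $t+1$ vertices of $U$ would remain, and no
  edge would join the two parts.  This again contradicts the definition of
  $\beta(G)$.

  Let $\rho(U)$ be the vertex set of this component.  For $U \subseteq U'$ in
  $\cB$, the connected set $\rho(U)$ lies in a component of $U'$ with more than
  $t$ vertices, so we have $\rho(U) \subseteq \rho(U')$.  Lemma~\ref{l:shrink}
  and Proposition~\ref{p:compare} show that
  $\ind(\cB) \leqslant \ind\bigl(\Conn(G)\bigr) \leqslant \sigma(G)$.  Finally,
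  Proposition~\ref{p:cover} gives $(6t-1) + \sigma(G) \geqslant n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4}]
  For any graph $G$ on $n$ vertices, set $r \coloneqq \alpha(G)$ and
  $s \coloneqq \alpha(\co{G})$.  The Erd\H{o}s--Szekeres bound \cite{ES} on
  Ramsey numbers gives $n < \binom{r+s}{r} \leqslant 2^{r+s-1}$.  Hence,
  Corollary~\ref{c:upper} yields
  \[
    \sigma(G) + \sigma(\co{G}) \leqslant 2n + 2 - (r+s)
    < 2n - \log_2 n + 1 \, .
  \]
  For the lower bound, choose $G$ uniformly at random and set
  $t \coloneqq \lceil 2 \log_2 n \rceil \geqslant 2$.  The probability that
  $\beta(G) \geqslant t$ is at most
  \[
    \binom{n}{t}^{\!2} \, 2^{-t^2} \leqslant \frac{(n^2 \, 2^{-t})^t}{(t!)^2}
    \leqslant \frac{1}{(t!)^2} \leqslant \frac{1}{4} \, ,
  \]
  and the same estimate holds for $\co{G}$.  Thus, some graph has both
  $\beta(G)$ and $\beta(\co{G})$ at most $t - 1 < 2 \log_2 n$.  Applying
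  Proposition~\ref{p:hole} to this graph and to its complement finishes the
  proof.
\end{proof}

We close by measuring the distance between the topological and spectral
invariants.  In \cite{KT}, the incidence graphs of projective planes of order
$q$ are shown to satisfy $\sigma \geqslant q^2$ and $\mu = O(q^{3/2})$.
Proposition~\ref{p:hole} produces a quadratic gap.

\begin{example}[Bounds for sparse random graphs]
  \label{e:gap}
  For large $n$, let $G$ contain each possible edge independently with
  probability $400/n$.  The probability that $\beta(G) \geqslant n/12$ is at
  most $4^n \exp(-400n/144)$, which tends to zero.  With probability tending to
  one, the graph $G$ therefore has at most $201n$ edges and satisfies
  $\sigma(G) \geqslant n/2 - 1$.  On the other hand, the transversality
  condition in the definition of the Colin de Verdi\`ere number \cite{CdV}
  bounds $\binom{\mu(G)+1}{2}$ by the total number of vertices and edges.
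  Hence, we have $\mu(G) = O(\sqrt{n})$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
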